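\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\ord{{\mathrm{ord}}}
\newcommand\cP{{\mathcal P}}
\newcommand\D{\mathsf{D}}
\newcommand\leg[2]{\big(\tfrac{#1}{#2}\big)}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Pure Gauss sums of odd extension degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11T22, 11T24, 05B10}

\begin{abstract}
A Gauss sum is pure if some positive power of it is rational. Aoki (1997) and Momihara (2020) determined the pure Gauss sums of extension degree $f\le 4$ and $f=5,7,9,11,13,17,19,23$, respectively. We classify them for every odd $f$ by explicit congruence conditions, which give a closed list when $f$ is a prime power. The order $N$ of the character satisfies the sharp bound $N\le 2(2^f-1)$ for all odd $f\ge 7$. For $f$ of either parity, we show that a pure Gauss sum with $\log N\ge 1000\sqrt f$ is semi-primitive or lies in a family found by Evans. We also answer a question of Momihara on skew Hadamard difference sets.
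\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, let $N>2$ be an integer prime to $p$, and let $f=\ord_N(p)$ be the order of $p$ modulo $N$. Put $\zeta_n=\exp(2\pi i/n)$. The {\it Gauss sum} attached to a multiplicative character $\eta_N$ of order $N$ of $\F_{p^f}$ is
\[
G_{p^f}(\eta_N)=\sum_{x\in\F_{p^f}^\ast}\eta_N(x)\zeta_p^{\Tr(x)},
\]
where $\Tr$ is the absolute trace. It is called {\it pure} if $p^{-f/2}G_{p^f}(\eta_N)$ is a root of unity. This property depends only on $N$ and on the subgroup $\langle p\rangle$ of $(\Z/N\Z)^\times$.

The classical examples are the {\it semi-primitive} Gauss sums, for which $-1\in\langle p\rangle$. Evans showed that there are no others when $N$ is a prime power \cite{E77}, and he found further families for general $N$ \cite{E81}. Aoki \cite{A04,A12} expressed purity in terms of Dirichlet characters. He deduced that for each $f$ only finitely many pairs $(N,\langle p\rangle)$ are pure without being semi-primitive, and that $N/2$ divides $2^{4f}-1$ when $f$ is odd. He had earlier listed these pairs for $f\le 4$ \cite{A97}. Momihara added further necessary conditions and, with a computer, reached the following result.

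\begin{theorem}\label{thm:old}{\em (\cite{A97} for $f=3$; \cite[Theorem~3.9]{Mo1})}
For the degrees below, the orders $N$ of pure Gauss sums are as follows:
\begin{align*}
f=3:&\ \ 14,\ 42,\ 78; & f=5:&\ \ 62,\ 110;\\
f=9:&\ \ 146,\ 1022; & f=11:&\ \ 46,\ 178,\ 4094;\\
f=7,13,17,19:&\ \ 2(2^f-1); & f=23:&\ \ 94,\ 356962,\ 16777214.
\end{align*}
\end{theorem}

For odd $f$, Momihara also treated the case $\phi(N)/f\le 8$. He used pure Gauss sums to construct skew Hadamard difference sets, extending work of Feng and Xiang \cite{FX} and of Chen and Feng \cite{CF}. To our knowledge, \cite{Mo1} contains the most complete classification so far.

This paper has three aims. The first is to extend Theorem~\ref{thm:old} to every odd $f$, without a computer. Theorem~\ref{thm:main} reduces purity to at most $2^{\omega(f)+1}$ explicit congruence conditions, where $\omega(f)$ is the number of distinct prime factors of $f$. We solve these conditions completely when $\omega(f)\le 2$. For example, if $f\ge7$ is prime, the Gauss sum is pure exactly when $N=2m$, $m\mid 2^f-1$ and $\langle p\rangle=\langle 2\rangle$ modulo $m$. The list for all odd prime powers is Theorem~\ref{thm:pp}.

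The second aim is to bound $N$. For every $f$, even or odd, Theorem~\ref{thm:all} determines all pure Gauss sums with $\log N\ge 1000\sqrt f$. Theorem~\ref{thm:sharp} gives the best possible bound $N\le 2(2^f-1)$ outside the semi-primitive case, for all odd $f\ge 7$ and all large even $f$.

The third aim is to decide which unions of cyclotomic classes of order $N$ are skew Hadamard difference sets in infinitely many extension fields (Theorem~\ref{thm:skew}). This settles the problem in \cite[Section~5]{Mo1}. Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}
\subsection{Pure Gauss sums}
Write $U(n)=(\Z/n\Z)^\times$. As in \cite{Mo1}, let $\cP^\ast$ be the set of triples $(N,f,p)$ with $f=\ord_N(p)$ for which $G_{p^f}(\eta_N)$ is pure. Let $\D^-(N,p)$ be the set of odd Dirichlet characters $\chi$ modulo $N$ with $\chi(p)=1$. We identify a Dirichlet character with the primitive character inducing it. A prime $\ell\mid N$ {\it covers} $\chi$ if $\ell$ does not divide the conductor of $\chi$ and $\chi(\ell)=1$. The results of Aoki and Evans are quoted in the form given in \cite{Mo1,Mo2}.

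\begin{theorem}\label{thm:aoki}{\em (\cite[Proposition~2.1]{A04}, \cite[Proposition~4.9]{A12})}
We have $(N,f,p)\in\cP^\ast$ if and only if every $\chi\in\D^-(N,p)$ is covered by some prime divisor of $N$.
\end{theorem}

\begin{proposition}\label{prop:even}{\em (\cite[Corollary~3]{E81})}
If $(N,f,p)\in\cP^\ast$ with $f$ odd, then $N\equiv2\pmod 4$.
\end{proposition}

Let $\cP^{E}$ be the set of triples $(N,f,p)$, $f=\ord_N(p)$, such that some prime power $\ell^u\,\|\,N$, $u\ge1$, satisfies
\begin{equation}\label{eq:evans}
\ord_{\ell^u}(p)=\phi(\ell^u),\qquad \gcd\big(\phi(\ell^u),\ord_{N/\ell^u}(p)\big)=1,\qquad \ell\in\langle p\rangle \pmod{N/\ell^u}.
\end{equation}
Evans \cite{E81} proved that $\cP^E\subseteq\cP^\ast$; see \cite[Theorem~2.9~(1)]{Mo1}. If $f$ is odd, \eqref{eq:evans} forces $\ell^u=2$ and says that $2\in\langle p\rangle\pmod{N/2}$. We denote this part of $\cP^E$ by $\cP^{(2)}$.

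We also use the Davenport--Hasse lifting formula \cite[Theorem~11.5.2]{BEW}. If $\eta$ is a nontrivial character of $\F_q^\ast$ and $\eta'$ is its composite with the norm from $\F_{q^s}$, then $G_{q^s}(\eta')=(-1)^{s-1}G_q(\eta)^s$. In particular, lifting does not affect purity.

\subsection{Skew Hadamard difference sets}
Let $q\equiv 3\pmod 4$ be a prime power. A set $D\subseteq\F_q$ is {\it skew} if $\F_q^\ast$ is the disjoint union of $D$ and $-D$. It is a {\it skew Hadamard difference set} if, moreover, all nonzero elements occur equally often as differences of two elements of $D$. For skew $D$, this is equivalent to
\begin{equation}\label{eq:skew}
\Big|1+2\sum_{x\in D}\zeta_p^{\Tr(bx)}\Big|^2=q\quad\mbox{for all } b\in\F_q^\ast;
\end{equation}
see \cite[Lemma~2.14]{Mo1}. The nonzero squares form the {\it Paley} difference set.

\section{Classification of pure Gauss sums with $f$ odd}
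In this section $f$ is odd. By Proposition~\ref{prop:even}, we may assume that $N=2m$ with $m>1$ odd, and we identify $U(N)$ with $U(m)$.

\subsection{Special primes}
Let $\ell^u\,\|\,m$ with $u\ge 1$. We call the prime $\ell$ {\it special} if $\ord_{\ell^u}(p)$ equals $\phi(\ell^u)/2$ and is prime to $\ord_{m/\ell^u}(p)$. Since $\langle p\rangle$ is cyclic of odd order, this happens if and only if $\ell\equiv3\pmod4$ and $\langle p\rangle$ contains the squares of the direct factor $U(\ell^u)$ of $U(m)$.

Let $p_1,\dots,p_t$ be the special primes, where $t=0$ is allowed. Write
\[
m=m_0m_1\cdots m_t,\qquad m_i=p_i^{u_i}\,\|\,m\ \ (1\le i\le t),\qquad n=p_1\cdots p_t .
\]
Put $f_i=\ord_{m_i}(p)$ for $0\le i\le t$. Let $H_0$ be the subgroup of $U(m_0)$ generated by $p$, and let $e=\phi(m_0)/f_0$ be its index. Then
\begin{equation}\label{eq:split}
\langle p\rangle=H_0\times U(m_1)^2\times\cdots\times U(m_t)^2,\qquad f=f_0f_1\cdots f_t,
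\end{equation}
and the $f_i$ are pairwise coprime. For $i\ge1$, we have $f_i=1$ only if $m_i=3$. Hence $t\le\omega(f)+1$. If $m_0=1$, conditions of the form $a\in H_0$ are regarded as true.

Let $X$ be the group of characters of $U(m_0)$ trivial on $H_0$. For a positive divisor $d$ of $n$, let $\lambda_d=\leg{\cdot}{d}$ be the Jacobi symbol. Put $\delta(d)=1$ if $d\equiv3\pmod 4$, and $\delta(d)=-1$ otherwise. By \eqref{eq:split},
\begin{equation}\label{eq:chars}
\D^-(N,p)=\{\lambda_d\psi \;:\; d\mid n,\ \psi\in X,\ \psi(-1)=\delta(d)\}.
\end{equation}

Aoki and Momihara obtained their necessary conditions by varying one component of a character at a time. The next lemma carries that idea further.

\begin{lemma}\label{lem:rigid}
Assume that $m_0>1$.
\begin{itemize}
\item[(1)] If $e=4$, then $m_0$ is a power of a prime $p_0\equiv5\pmod8$ and $H_0=U(m_0)^4$.
\item[(2)] Suppose that $e\ne4$, and let $\delta\in\{1,-1\}$. Let $Y_\delta$ be the set of $\psi\in X$ with $\psi(-1)=\delta$ whose conductor is divisible by every prime factor of $m_0$. Then $Y_\delta\neq\emptyset$. If all $\psi\in Y_\delta$ have the same value at $a\in U(m_0)$, then $a\in\pm H_0$.
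\end{itemize}
\end{lemma}

\begin{proof}
Write the factor of $U(m_0)$ at a prime $\ell$ as $P_\ell\times O_\ell$, where $P_\ell$ is a cyclic $2$-group and $O_\ell$ has odd order. Then $H_0\subseteq O:=\prod_\ell O_\ell$ and $e=[O:H_0]\prod_\ell|P_\ell|$. No prime factor of $m_0$ is special, so \eqref{eq:split} gives
\begin{equation}\label{eq:star}
O_\ell\subseteq H_0\ \Longrightarrow\ |P_\ell|\ge4 .
\end{equation}
If $e=4$, then $H_0=O$, and (1) follows from \eqref{eq:star}.

We prove (2), first when $m_0$ is a prime power. Here $e$ is even and $e\neq 2$ by \eqref{eq:star}, so $e\ge 6$. Thus the group $X^+$ of even characters in $X$ has at least three elements. Now $Y_{-1}$ is a coset of $X^+$, and $Y_1=X^+\setminus\{1\}$. In both cases, every element of $X^+$ is a quotient of two elements of $Y_\delta$. Hence $X^+$ is trivial at $a$, which means that $a\in\pm H_0$.

Now let $m_0$ have at least two prime factors. The elements of $X$ are the products $\beta\prod_\ell\alpha_\ell$, where $\alpha_\ell$ is any character of $P_\ell$ and $\beta$ is any character of $O/H_0$. Let $\beta_\ell$ be the restriction of $\beta$ to $O_\ell$. Then $\ell$ divides the conductor if and only if $\alpha_\ell\beta_\ell\ne1$. Note that $\beta$ is even.

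Fix two distinct primes $\ell,\ell'\mid m_0$. A group is not the union of two proper subgroups. So we can choose $\beta$ such that $\beta_\ell\neq1$ unless $O_\ell\subseteq H_0$, and $\beta_{\ell'}\ne1$ unless $O_{\ell'}\subseteq H_0$. At every other prime $q\mid m_0$, fix some $\alpha_q\ne1$. The condition $\alpha_\ell\beta_\ell\ne1$ holds for all odd $\alpha_\ell$. By \eqref{eq:star} it also holds for at least one even $\alpha_\ell$. The same is true at $\ell'$. Hence $Y_\delta$ contains characters with $\alpha_\ell$ of either parity, and in particular it is nonempty.

Let $a_\ell$ be the component of $a$ in $P_\ell$. Keep $\alpha_{\ell'}$ fixed, of the appropriate parity, and let $\alpha_\ell$ run over the odd characters. We find that all even characters of $P_\ell$ are trivial at $a_\ell$, so $a_\ell=\pm1$. Likewise $a_{\ell'}=\pm1$. Reversing the parities of both $\alpha_\ell$ and $\alpha_{\ell'}$ shows that the two signs agree. Since $\ell$ and $\ell'$ were arbitrary, we may replace $a$ by $-a$ if necessary and assume that $a\in O$.

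Finally, let $\beta\ne1$ be any character of $O/H_0$, and take $\ell$ with $\beta_\ell\neq1$. Choose $\alpha_q\ne1$ for all $q\ne\ell$, and then $\alpha_\ell$ so that $\alpha=\prod_q\alpha_q$ has parity $\delta$. Both $\alpha\beta$ and $\alpha\beta^{-1}$ lie in $Y_\delta$, so $\beta(a)^2=1$. As $\beta$ has odd order, $\beta(a)=1$. Therefore $a\in H_0$.
\end{proof}

\subsection{The classification}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $N=2m$ with $m>1$ odd, and let $f=\ord_N(p)$ be odd.
\begin{itemize}
\item[(1)] Suppose that $e\ne4$. Then $(N,f,p)\in\cP^\ast$ if and only if every positive divisor $d$ of $n$ satisfies the following:
\begin{itemize}
\item[(a)] if $d\equiv3\pmod4$, some prime $\ell\mid 2n/d$ has $\leg{\ell}{d}=1$ and $\ell\in\pm H_0$;
\item[(b)] if $d\equiv1\pmod4$ and $m_0>1$, some prime $\ell\mid 2n/d$ has $\leg{\ell}{d}\ell\in H_0$.
\end{itemize}
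\item[(2)] Suppose that $e=4$. Then $(N,f,p)\in\cP^\ast$ if and only if $t$ is odd and the special primes can be numbered so that
\begin{itemize}
\item[(a)] $\leg{p_i}{p_j}=1$ for $1\le i<j\le t$;
\item[(b)] $(-1)^{i-1}p_i\in H_0$ for $1\le i\le t$;
\item[(c)] $p_1\equiv3\pmod8$ and $p_2\equiv\cdots\equiv p_t\pmod8$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(1) If $m_0=1$, the claim follows at once from Theorem~\ref{thm:aoki} and \eqref{eq:chars}. Let $m_0>1$. Call a prime $\ell\mid 2n$ {\it regular} if $\ell\in\epsilon_\ell H_0$ for some sign $\epsilon_\ell$; this sign is unique. For regular $\ell\nmid d$, all characters $\lambda_d\psi$ in \eqref{eq:chars} have the same value at $\ell$, namely
\[
c_\ell(d)=\epsilon_\ell^{\,\omega(d)+1}\leg{\ell}{d}.
\]
Call $d$ {\it bad} if $c_\ell(d)=-1$ for every regular $\ell\nmid d$. Conditions (a) and (b) say exactly that no $d$ is bad. By Theorem~\ref{thm:aoki}, they are sufficient.

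Conversely, let $(N,f,p)\in\cP^\ast$. For $\psi\in Y_{\delta(n)}$, only the prime $2$ can cover $\lambda_n\psi$. Thus $\psi(2)$ is constant on $Y_{\delta(n)}$, and $2$ is regular by Lemma~\ref{lem:rigid}.

Suppose that a bad divisor exists, and let $d$ be the largest one. We claim that $n/d$ has at most one prime factor that is not regular. The divisors $v$ of $n/d$ form a group of order $2^{\omega(n/d)}$ under multiplication modulo squares. Each regular prime $\ell\mid 2n/d$ defines a homomorphism from this group to $\{\pm1\}$ by
\[
\theta_\ell(v)=\prod_{q\mid v,\ q\ne\ell}\epsilon_\ell\leg{\ell}{q},
\]
the product being over primes $q$. We have $c_\ell(dv)=c_\ell(d)\theta_\ell(v)$ whenever $\ell\nmid v$. If the claim were false, there would be fewer than $\omega(n/d)$ of these homomorphisms. Some $v>1$ would then lie in all their kernels, and $dv$ would be bad. This contradicts the choice of $d$.

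Now choose $\psi\in Y_{\delta(d)}$. If $n/d$ has a prime factor $\ell$ that is not regular, Lemma~\ref{lem:rigid} lets us require in addition that $\psi(\ell)\ne\leg{\ell}{d}$. The prime factors of $dm_0$ divide the conductor of $\lambda_d\psi$. The regular primes do not cover it because $d$ is bad, and $\ell$ does not cover it by the choice of $\psi$. This contradicts Theorem~\ref{thm:aoki}.

(2) By Lemma~\ref{lem:rigid}, $X$ is generated by an odd character $\rho$ of order $4$ and conductor $p_0$, with $\rho^2=\leg{\cdot}{p_0}$ and $\rho(2)^2=-1$. The characters in \eqref{eq:chars} are
\[
\rho^{\pm1}\lambda_d\quad(d\equiv1\!\!\pmod 4),\qquad\quad \lambda_d\ \mbox{ and }\ \rho^2\lambda_d\quad(d\equiv3\!\!\pmod 4).
\]
Neither $2$ nor $p_0$ covers $\rho^{\pm1}\lambda_d$.

Assume that $(N,f,p)\in\cP^\ast$. Then $t$ is odd, since otherwise $\rho\lambda_n$ is not covered. Only $p_i$ can cover $\rho\lambda_{n/p_i}$, so
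\begin{equation}\label{eq:rho}
\rho(p_i)=\lambda_{n/p_i}(p_i)\qquad(1\le i\le t).
\end{equation}
It follows that, for $d\equiv1\pmod4$ and $p_i\nmid d$,
\begin{equation}\label{eq:rho2}
\rho^{\pm1}\lambda_d(p_i)=\lambda_{n/(dp_i)}(p_i).
\end{equation}
By quadratic reciprocity, the relation $\leg{p_i}{p_j}=1$ defines a tournament on the special primes. If $p_i,p_j,p_k$ formed a directed triangle, then \eqref{eq:rho2} with $d=n/(p_ip_jp_k)$ would give the value $-1$ at all three primes, and $\rho\lambda_d$ would not be covered. So the tournament is transitive, and we can number the primes as in (a). Now \eqref{eq:rho} reads $\rho(p_i)=(-1)^{i-1}$, which is (b).

The character $\rho^2\lambda_n$ must be covered by $2$, so $\leg{2}{n}=-1$. Let $i<j$ with $i$ even and $j$ odd, and put $d=n/(p_ip_j)$. By (a) and (b), $\rho^2\lambda_d$ has the value $-1$ at both $p_i$ and $p_j$. So it is covered by $2$, whence $\leg2d=-1$ and $p_i\equiv p_j\pmod 8$. The pairs $(2,j)$ and $(i,t)$ give $p_2\equiv\cdots\equiv p_t\pmod8$. Since $t-1$ is even and $\leg2n=-1$, we obtain $p_1\equiv3\pmod8$.

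Conversely, assume that $t$ is odd and (a)--(c) hold. Then \eqref{eq:rho} and \eqref{eq:rho2} hold. If $d\equiv1\pmod4$, then $d\neq n$, and $\rho^{\pm1}\lambda_d$ is covered by the prime $p_i\nmid d$ of least index. Let $d\equiv3\pmod4$. By (b) and reciprocity, $\leg{p_0}{p_i}=1$ for all $i$, so $p_0$ covers $\lambda_d$. If $p_1\nmid d$, then $p_1$ covers $\rho^2\lambda_d$. If $p_1\mid d$, then $\leg2d=-1$ by (c), and $2$ covers $\rho^2\lambda_d$.
\end{proof}

\begin{remark}\label{rem:m0}
In part (1), the divisor $d=n$ forces $2\in\pm H_0$. Hence $m_0$ divides $2^{f_0}-1$ or $2^{f_0}+1$. The case $t=1$ of part (2) is \cite[Proposition~3.13~(2)]{Mo1}.
\end{remark}

\subsection{Degrees with few prime factors}
We now solve the conditions of Theorem~\ref{thm:main}~(1) for small $t$.

\begin{corollary}\label{cor:small}
Assume that $e\neq4$, and that either $t\le2$, or $t=3$ and $m_0=1$. Then $(N,f,p)\in\cP^\ast\setminus\cP^{(2)}$ if and only if, for a suitable numbering, $p_1\equiv7\pmod8$, $p_i\equiv3\pmod8$ for $i\ge2$, and one of the following holds:
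\begin{itemize}
\item[(1)] $t=1$, $m_0>1$ and $-2,p_1\in H_0$;
\item[(2)] $t=2$, $\leg{p_1}{p_2}=1$, $-2\in H_0$, and either $p_1\in H_0$ or $-p_1,p_2\in H_0$;
\item[(3)] $t=3$ and $\leg{p_1}{p_2}=\leg{p_2}{p_3}=1$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:split}, a triple lies in $\cP^{(2)}$ if and only if $2\in H_0$ and all $p_i\equiv7\pmod8$. We go through the divisors $d$ in Theorem~\ref{thm:main}~(1). For $t=0$, the only condition is $2\in H_0$.

For $t=1$, the divisor $p_1$ requires $p_1\equiv7\pmod8$ and $2\in\pm H_0$. Outside $\cP^{(2)}$ we then have $m_0>1$ and $-2\in H_0$, and the divisor $1$ requires $p_1\in H_0$.

For $t=2$, number the primes so that $\leg{p_1}{p_2}=1$. The divisor $p_1$ requires $p_1\equiv7\pmod8$ and $2\in\pm H_0$. The divisor $p_1p_2$ requires $\leg{2}{p_2}2\in H_0$. So outside $\cP^{(2)}$ we have $p_2\equiv3\pmod8$ and $-2\in H_0$. The divisor $p_2$ then requires $p_1\in\pm H_0$, and the divisor $1$ requires $p_1\in H_0$ or $p_2\in H_0$.

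For $t=3$ and $m_0=1$, the divisor $n$ requires an even number of primes $p_i\equiv3\pmod8$. Outside $\cP^{(2)}$ there are two, and we call them $p_2,p_3$ with $\leg{p_2}{p_3}=1$. The conditions for $d=p_1$ and $d=p_3$ then hold, and $d=p_2$ requires $\leg{p_1}{p_2}=1$.
\end{proof}

If $\omega(f)\le2$, then $t\le3$, and $t=3$ forces $f_0=1$ and $3\mid n$. In that case, a pure Gauss sum with $e\ne4$ has $m_0=1$ by Remark~\ref{rem:m0}. Thus Corollary~\ref{cor:small} and Theorem~\ref{thm:main}~(2) describe all pure Gauss sums with $f$ odd and $\omega(f)\le 2$. This includes every odd $f<105$.

\begin{example}
Case (3), case (1), and case (2) with $p_1\in H_0$ are found in \cite[Proposition~3.13 and Theorem~4.6]{Mo1}. The other alternative in (2) occurs for $m_0=43$, $f_0=7$ and $(m_1,m_2)=(223,11)$, giving $(N,f)=(210958,3885)$. Theorem~\ref{thm:main}~(2) applies to $m_0=13$ and $(m_1,m_2,m_3)=(3,23,191)$, giving $(N,f)=(342654,3135)$.
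\end{example}

\begin{theorem}\label{thm:pp}
Let $f=\ord_N(p)>1$ be an odd prime power. Then $(N,f,p)\in\cP^\ast$ if and only if $(N,f,p)\in\cP^{(2)}$ or one of the following holds:
\begin{itemize}
\item[(1)] $f=3^k$ with $k$ odd, $2f+1$ is prime, and $N=6(2f+1)$;
\item[(2)] $f=3^k$ with $k$ odd, $4f+1$ is prime, and $N=6(4f+1)$;
\item[(3)] $f=5^k$, $2f+1$ is prime, and $N=10(2f+1)$.
\end{itemize}
In {\em (1)--(3)}, $\langle p\rangle$ is the unique subgroup of order $f$ of $U(N)$.
\end{theorem}

\begin{proof}
Exactly one of $f_0,\dots,f_t$ exceeds $1$, and $t\le 2$. We determine the triples in $\cP^\ast\setminus\cP^{(2)}$.

Let $e\ne4$. In Corollary~\ref{cor:small} we have $f_1>1$, so $f_0=1$, and $-2\in H_0$ gives $m_0\mid 3$. If $m_0=3$, the prime $3$ would be special. Hence $m_0=1$, $t=2$ and $m_2=3$. The remaining condition is $p_1\equiv7\pmod{24}$. It implies that $f=p_1^{u_1-1}(p_1-1)/2$ is a power $3^k$, so $m_1=p_1=2\cdot3^k+1$. This number is $7$ modulo $24$ exactly when $k$ is odd, which gives (1).

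Let $e=4$. By Theorem~\ref{thm:main}~(2), purity means that $t=1$, $p_1\equiv3\pmod8$ and $p_1\in H_0$. If $f_0=1$, then $m_0=5$ and $p_1\equiv1\pmod5$. Hence $f=5^k$ and $m_1=p_1=2\cdot5^k+1$, which is always $3$ modulo $8$. This gives (3).

If $f_1=1$, then $m_1=3$, and the condition is that $3$ be a fourth power modulo $p_0$. This forces $p_0\equiv1\pmod3$, so $f=3^k$ and $m_0=p_0=4\cdot3^k+1$. It remains to show that $3$ is a fourth power modulo such a prime exactly when $k$ is odd.

Since $-4=(1+\sqrt{-1})^4$ is a fourth power modulo $p_0$, so is $3^k\equiv-1/4$. If $k$ is odd, it follows that $3$ is a fourth power. If $4\mid k$, then $4\cdot3^k+1$ is composite, because $4x^4+1=(2x^2+2x+1)(2x^2-2x+1)$. Finally, let $k=2j$ with $j$ odd, and put $b=2\cdot3^j$. Then $p_0=b^2+1$, $b+1\equiv7\pmod8$, and $3^j\equiv((b+1)/2)^2\pmod{p_0}$. By reciprocity,
\[
\Big(\frac{(b+1)/2}{p_0}\Big)=-\Big(\frac{p_0}{b+1}\Big)=-\Big(\frac{2}{b+1}\Big)=-1 .
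\]
As $-1$ is a square modulo $p_0$, neither square root of $3^j$ is a square. So $3$ is not a fourth power. This gives (2). The last assertion holds because $\phi(N)/f$ is $4$ or $8$.
\end{proof}

If $f$ is prime and $2\in\langle p\rangle\pmod m$, then $2$ generates $\langle p\rangle$. This gives the following.

\begin{corollary}
Let $f$ be an odd prime. The pure Gauss sums of extension degree $f$ are those with $N=2m$, $1<m\mid 2^f-1$ and $\langle p\rangle=\langle2\rangle$ modulo $m$, together with the three exceptions $(N,f)=(42,3)$, $(78,3)$, $(110,5)$.
\end{corollary}

\section{Upper bounds for the order of the character}
From now on in this section, $f$ may be even. The following theorem is a quantitative form of Aoki's finiteness theorem, which its proof does not use.

\begin{theorem}\label{thm:all}
If $(N,f,p)\in\cP^\ast$ is neither semi-primitive nor in $\cP^E$, then
\[
\log N<1000\sqrt f .
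\]
\end{theorem}

\begin{proof}
Put $L=\log N$, $H=\langle p\rangle\subseteq U(N)$ and $\Gamma=\pm H$, so that $|\Gamma|=2f$. The set $\D^-(N,p)$ is a coset of the annihilator of $\Gamma$, and it generates the annihilator of $H$.

For a prime $\ell\mid N$, let $N_\ell$ be the largest power of $\ell$ dividing $N$. Let $K_\ell$ be the group of $x\in U(N)$ that are congruent to a power of $\ell$ modulo $N/N_\ell$. Then $\ell$ covers $\chi$ if and only if $\chi$ is trivial on $K_\ell$. Hence the proportion $w_\ell$ of $\D^-(N,p)$ covered by $\ell$ is $0$ or $1/k_\ell$, where $k_\ell=[\Gamma K_\ell:\Gamma]$.

Suppose that $w_\ell=1$. Then $K_\ell\subseteq H$, so the cyclic group $H$ is the direct product of $U(N_\ell)$ and its own image modulo $N/N_\ell$, and this image contains $\ell$. This is \eqref{eq:evans}, contrary to our assumption. Using Theorem~\ref{thm:aoki}, we conclude that
\begin{equation}\label{eq:union}
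w_\ell\le\min\{1/2,\,1/k_\ell\}\quad\mbox{for all }\ell\mid N,\qquad\quad\sum_{\ell\mid N}w_\ell\ge1 .
\end{equation}

Let $J$ be a set of $j$ prime factors of $N$, where $j\in\{2,3\}$, and put $K_J=\prod_{\ell\in J}K_\ell$. We claim that
\begin{equation}\label{eq:KJ}
|K_J|\ge\frac14\Big(\frac{L}{3j}\Big)^j\prod_{\ell\in J}\ell^{3/4}.
\end{equation}
Put $M=\prod_{\ell\in J}N_\ell$. The group $K_J$ contains the direct factor $U(M)$, and $\phi(M)\ge M/4$ because $j\le 3$. If $M\ge\sqrt N$, then $M^{1/4}\ge \exp(L/8)\ge(L/(3j))^j$, and \eqref{eq:KJ} follows. If $M<\sqrt N$, consider the integers $\prod_{\ell\in J}\ell^{a_\ell}$ with $0\le a_\ell\le L/(2j\log\ell)$. They are at most $\sqrt N$, so they are distinct modulo $N/M$. They all lie in the image of $K_J$ in $U(N/M)$. Hence
\[
|K_J|\ge\frac M4\prod_{\ell\in J}\frac{L}{2j\log\ell},
\]
and \eqref{eq:KJ} follows from $\log\ell\le\frac32\ell^{1/4}$.

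Put $\kappa_\ell=k_\ell\,\ell^{-3/4}$. Since $|K_J|\le2f\prod_{\ell\in J}k_\ell$, the bound \eqref{eq:KJ} gives
\[
\prod_{\ell\in J}\kappa_\ell\ge\frac1{8f}\Big(\frac L{3j}\Big)^j .
\]
List the prime factors of $N$ as $\ell_1,\dots,\ell_r$ with $\kappa_{\ell_1}\le\cdots\le\kappa_{\ell_r}$. By \eqref{eq:union}, $r\ge2$. Taking $J=\{\ell_1,\ell_2\}$ and, if $r\ge3$, $J=\{\ell_1,\ell_2,\ell_3\}$, we obtain
\[
\frac1{\kappa_{\ell_2}}\le\frac{17f^{1/2}}L,\qquad\quad \frac1{\kappa_{\ell_i}}\le\frac{18f^{1/3}}L\quad(i\ge3).
\]
Moreover, $\sum_i\ell_i^{-3/4}\le4r^{1/4}\le4.4L^{1/4}$, because $r\le L/\log2$. Now \eqref{eq:union} yields
\[
\frac12\le\sum_{i\ge2}\frac1{\kappa_{\ell_i}\ell_i^{3/4}}\le\frac{17f^{1/2}}{L}+\frac{80f^{1/3}}{L^{3/4}} .
\]
If $L\ge1000\sqrt f$, the right-hand side is less than $0.47$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume that $f\ge7$ is odd or that $f\ge3\cdot10^6$. If $(N,f,p)\in\cP^\ast$ is not semi-primitive, then
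\[
N\le2(2^f-1).
\]
For each such $f$, equality holds for exactly one pair $(N,\langle p\rangle)$, namely the one with $\langle p\rangle=\langle2\rangle$ modulo $2^f-1$.
\end{theorem}

\begin{proof}
If \eqref{eq:evans} holds with $\ell^u=2$, then $N/2$ divides $2^f-1$. Modulo $2^f-1$, the element $2$ has order $f$, and $-1$ is not one of its powers. So this case produces exactly the stated extremal pair. We show that the inequality is strict in all other cases.

Let $f\ge3\cdot10^6$. Outside $\cP^E$, Theorem~\ref{thm:all} gives $N<2^f$. If \eqref{eq:evans} holds with $\ell^u>2$, then $N/\ell^u$ divides $\ell^{f/\phi(\ell^u)}-1$. Since $\ell^{1/\phi(\ell^u)}\le\sqrt3$ and $\ell^u\le2f$, we get $N\le2f\cdot3^{f/2}<2^f$.

Let $f\ge7$ be odd, and let $(N,f,p)\notin\cP^{(2)}$. If $f$ is a prime power, Theorem~\ref{thm:pp} gives $f\ge25$ and $N\le24f+10<2^f$. Otherwise $f\ge15$. For $i\ge1$ we have $m_i\le3f_i\le f_i^2$ unless $m_i=3$, so $m/m_0\le3(f/f_0)^2$. If $e=4$, then $m_0\le5f_0$. If $e\ne4$, Corollary~\ref{cor:small} excludes $m/m_0\in\{1,3\}$. Hence $f_0\le f/3$, and $m_0\le2^{f/3}+1$ by Remark~\ref{rem:m0}. In both cases $m\le3f^2(2^{f/3}+1)$, which is less than $2^f-1$ for $f\ge15$.
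\end{proof}

The pairs $(N,f)=(78,3)$ and $(110,5)$ show that the hypothesis $f\ge7$ is needed.

\section{An application to skew Hadamard difference sets}
Let $p\equiv3\pmod4$, let $N=2m$ with $m>1$ odd, and let $f=\ord_N(p)$ be odd. We do not assume that $(N,f,p)\in\cP^\ast$. Fix a primitive element $\gamma_1$ of $\F_{p^f}$. For each odd $s$, fix a primitive element $\gamma_s$ of $\F_{p^{fs}}$ whose norm to $\F_{p^f}$ is $\gamma_1$. The skew unions of cyclotomic classes of order $N$ in $\F_{p^{fs}}$ are the sets
\[
D_s(F)=\{\gamma_s^i:(-1)^iF(i)=1\},\qquad F\colon\Z/m\Z\to\{\pm1\}.
\]
The two constant functions give the Paley difference set and its negative. Put $\widehat F(j)=\sum_iF(i)\zeta_m^{-ij}$. The {\it spectrum} of $F$ is the set of additive orders of those $j\in\Z/m\Z$ with $\widehat F(j)\ne0$.

In the next theorem, the implication (3)$\Rightarrow$(1) is essentially \cite[Proposition~4.1]{Mo1}, whose method goes back to \cite{CXS}. We include a proof of it.

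\begin{theorem}\label{thm:skew}
The following are equivalent:
\begin{itemize}
\item[(1)] $D_s(F)$ is a skew Hadamard difference set for every odd $s$;
\item[(2)] $D_s(F)$ is a skew Hadamard difference set for infinitely many odd $s$;
\item[(3)] the Gauss sums of order $2h$ over $\F_{p^f}$ are pure for every $h$ in the spectrum of $F$.
\end{itemize}
A nonconstant $F$ with these properties exists if and only if $2\in\langle p\rangle\pmod\ell$ for some prime $\ell\mid m$.
\end{theorem}

\begin{proof}
Put $q=p^{fs}$. Define the character $\theta_j$ of $\F_{p^f}^\ast$ by $\theta_j(\gamma_1)=-\zeta_m^j$. Its order is twice the additive order of $j$. By Fourier inversion and the lifting formula,
\begin{equation}\label{eq:T}
T_s(a):=1+2\sum_{x\in D_s(F)}\zeta_p^{\Tr(\gamma_s^ax)}=\frac{(-1)^a}{m}\sum_{j\in\Z/m\Z}\widehat F(j)\zeta_m^{-aj}G_{p^f}(\theta_j)^s .
\end{equation}
Since $D_s(F)$ is skew, $T_s(a)$ is purely imaginary.

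Clearly (1) implies (2). Assume (2). By \eqref{eq:skew}, $T_s(a)=\pm\sqrt{-q}$ for all $a$ and for infinitely many $s$. Two of these values of $s$ give the same sequence of signs. Inverting \eqref{eq:T}, we find that they give the same value of $\widehat F(j)\big(p^{-f/2}G_{p^f}(\theta_j)\big)^s$ for each $j$. This proves (3).

Assume (3). Both $mT_s(a)/\sqrt q$ and $qT_s(a)/\sqrt q$ are algebraic integers, so $T_s(a)/\sqrt q$ is one too. It is nonzero because $T_s(a)\equiv1\pmod2$. The numbers $|T_s(a)|^2/q$, $a\in\Z/m\Z$, are permuted by Galois conjugation, so their product is a positive integer. Their mean is $1$ by Parseval's identity. By the inequality of arithmetic and geometric means, they all equal $1$, and (1) follows from \eqref{eq:skew}.

We turn to the last assertion. If $h>1$ is a power of an odd prime, only $2$ can cover an element of $\D^-(2h,p)$. So, for $h\mid m$, Theorem~\ref{thm:aoki} shows that the Gauss sums of order $2h$ are pure exactly when $2\in\langle p\rangle\pmod h$. If $2\in\langle p\rangle\pmod\ell$, every $F$ that factors through $\Z/\ell\Z$ therefore satisfies (3); this is the construction of \cite{CF}.

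If there is no such $\ell$, then (3) implies that the spectrum contains no prime power greater than $1$. For each $\ell^u\,\|\,m$, the sums of $F$ over the residue classes modulo $\ell^u$ are then all equal. Hence $\ell^u$ divides $\widehat F(0)$, and so $m$ divides $\widehat F(0)$. Since $\widehat F(0)$ is odd and $|\widehat F(0)|\le m$, the function $F$ is constant.
\end{proof}

\begin{remark}
The problem in \cite[Section~5]{Mo1} concerns $m=p_1p_2$ with distinct odd primes $p_1,p_2$. In our notation, it asks for an $F$ whose spectrum contains $p_1p_2$ but neither $p_1$ nor $p_2$. The last paragraph of the proof shows that there is none, for any pair of primes.
\end{remark}

\begin{example}
Momihara also remarks that he found no nontrivial instance of \cite[Proposition~4.1]{Mo1} beyond \cite[Theorem~4.16]{Mo1}. Here is one. Take $(N,f,p)=(462,15,487)$. By Corollary~\ref{cor:small}, the orders $14$, $42$ and $462$ are pure, while $6$, $22$ and $154$ are not. So the hypothesis $(\star)$ of that theorem fails for every numbering of the primes.

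Identify $\Z/231\Z$ with $\Z/7\Z\times\Z/3\Z\times\Z/11\Z$. Let $F(x,y,z)=-1$ exactly at
\[
(0,0,0),\ (1,1,0),\ (1,2,0)\qquad\mbox{and}\qquad(1,0,z),\ (0,1,z),\ (1,2,z)\quad(z\ne0).
\]
Then $\sum_xF$ is constant and $\sum_yF$ does not depend on $z$. Hence the spectrum lies in $\{1,7,21,231\}$. It contains $231$, since the Fourier coefficients of that order are conjugates of $\pm2(1-\zeta_7)(1-\zeta_3)$. Thus $D_s(F)$ is a skew Hadamard difference set in $\F_{487^{15s}}$ for every odd $s$.
\end{example}

\section{Concluding remarks}\label{sec:conc}
When $t$ is large, Theorem~\ref{thm:main}~(1) is a finite criterion, and we do not have a closed list of the patterns of Legendre symbols that satisfy it. There is no further arithmetic restriction on these patterns. Indeed, by Dirichlet's theorem we can choose primes $p_i\equiv3\pmod4$, $p_i>3$, one at a time, with prescribed residues modulo $8$ and prescribed symbols $\leg{p_i}{p_j}$ for $j<i$. We can also require $p_i\not\equiv1$ modulo each odd prime dividing $\prod_{j<i}(p_j-1)$, which makes the numbers $(p_i-1)/2$ pairwise coprime. Thus every tournament, with every labelling by $3$ and $7$ modulo $8$, occurs with $m_0=1$.

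For instance, let $m_0=1$ and $t=2k+1$, and read indices modulo $t$. Suppose that $\leg{p_i}{p_j}=-1$ exactly when $j-i\in\{1,\dots,k\}$. For $d\mid n$ with $d\equiv3\pmod4$, let $v_i$ be the number of primes among $p_{i+1},\dots,p_{i+k}$ that divide $d$. Then $v_i+v_{i+k}$ is odd exactly when $p_i\nmid d$. So along the cycle $i\mapsto i+k$, the parity of $v_i$ alternates on the indices with $p_i\nmid d$. If $d\ne n$, there are at least two such indices, and one of them has $\leg{p_i}{d}=1$. Hence the Gauss sum is pure if and only if $n\equiv7\pmod8$.

For even $f$, Theorem~\ref{thm:all} leaves the range $\log N<1000\sqrt f$ unclassified. We have not tried to optimize the constant, and we do not know the least even degree from which Theorem~\ref{thm:sharp} holds.

\end{document}
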